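\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\comp}{\mathrm{c}}

\title{The Price of Preserving Happy Edges in Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flip} exchanges one edge of a plane straight-line spanning tree so that the result is again such a tree. Edges common to the initial and the target tree are called \emph{happy}. Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber recently found pairs of trees for which preserving the happy edges costs one additional flip.

We show that, in general position, preserving a single happy edge can increase the flip distance by a factor of $3/2-o(1)$, and by a factor of $2-o(1)$ for compatible flips. This already happens when the \emph{excess}, the flip distance minus the number of missing target edges, is two. Both factors are optimal when the excess is bounded or grows slowly, and neither ever exceeds~$3$.

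In convex position we determine the worst case for one happy edge exactly. Preserving it raises an excess of $x\ge 3$ to at most $2x-2$, and this is attained for every such~$x$. Preserving all happy edges raises it to at most~$8x$.
\end{abstract}

\section{Introduction}

Reconfiguration studies how combinatorial objects can be turned into one another by small changes. For triangulations of a convex polygon, where a change exchanges one diagonal, Sleator, Tarjan, and Thurston~\cite{STT} proved that a shortest transformation never touches a diagonal that is already in its final position. An instance can therefore be cut along its common diagonals and solved piece by piece.

For plane spanning trees, the corresponding change is the exchange of one edge, called a flip. Any two such trees on $n$ points in general position are at most $2n-4$ flips apart~\cite{AF}. Better bounds are known in convex position~\cite{ABB,BDPW,BKUV}, but computing the flip distance is NP-hard even there~\cite{BDKUV}. The sequences constructed in~\cite{ABB,BDPW,BKUV} keep all common, or \emph{happy}, edges in place. The \emph{happy edge conjecture} asserted that some shortest sequence always does so.

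Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber~\cite{source} refuted this conjecture. They gave an instance in general position where preserving the happy edges takes $13$ flips instead of $12$, and one in convex position where it takes $20$ instead of $19$. In both the loss is a single flip. This leaves the quantitative question: how much can be lost by preserving happy edges?

\subsection{Our contribution}

Let $T_I$ and $T_F$ be plane spanning trees, $H=T_I\cap T_F$, and $\delta=|T_F\setminus T_I|$. We write $d$ for their flip distance. We write $d_e$ and $d_H$ for the distance when one happy edge $e$, respectively all of $H$, has to be preserved. A superscript $\comp$ means that only compatible flips are allowed. Every sequence has at least $\delta$ flips, and we call $x=d-\delta$ the \emph{excess}. The numbers $x_e$, $x_H$, and $x^\comp$ are defined likewise.

In general position, one happy edge can cost a constant fraction of the whole distance.

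\begin{theorem}\label{thm:general}
For every $k\ge3$ there are
\begin{enumerate}
\item[(a)] two plane spanning trees on $4k+5$ points in general position, with a happy edge $e$, such that $\delta=2k+1$, $d=2k+3$, and $d_e=d_H=3k+1$;
\item[(b)] two plane spanning trees on $3k+5$ points in general position, with a happy edge $e$, such that $\delta=k+1$, $d^\comp=k+3$, and $d^\comp_e=d^\comp_H=2k+1$.
\end{enumerate}
\end{theorem}

The ratios tend to $3/2$ and $2$, while the excess stays equal to two. The next theorem shows that the excess cannot be smaller, and that no other constant excess gives larger limits.

\begin{theorem}\label{thm:upper}
Any two plane spanning trees on a point set in general position satisfy:
\begin{enumerate}
\item[(a)] $d_H\le \frac32\delta+O(x^3)$;
\item[(b)] $d^\comp_H\le 2\delta+8x^\comp\log_2(4x^\comp)$ if $x^\comp\ge1$;
\item[(c)] $d_H\le d_H^\comp\le 3\delta$;
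\item[(d)] $d_H=d$ if $x\le1$, and $d^\comp_H=d^\comp$ if $x^\comp\le 1$.
\end{enumerate}
\end{theorem}

Thus, for every fixed $X\ge2$, the largest value of $d_H$ among instances with at most $\delta$ missing edges and excess at most $X$ is $\frac32\delta+O(1)$. For compatible flips it is $2\delta+O(1)$.

In convex position, the loss is bounded in terms of the excess alone. We first extend the convex counterexample of~\cite{source} to an infinite family, and then show that this family is extremal.

\begin{theorem}\label{thm:convex}
For every $k\ge2$ there are two plane spanning trees on $14k+2$ points in convex position, with a happy edge $e$, such that $\delta=8k$, $d=9k+1$, and $d_e=d_H=10k$.
\end{theorem}

\begin{theorem}\label{thm:convexupper}
Any two plane spanning trees on a point set in convex position satisfy
\begin{enumerate}
\item[(a)] $x_e\le\max\{x,2x-2\}$ for every happy edge $e$, and
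\item[(b)] $x_H\le 8x$.
\end{enumerate}
\end{theorem}

The instances of Theorem~\ref{thm:convex} attain equality in~(a) for every $x\ge3$. Table~\ref{tab:summary} collects the results. We do not determine the worst ratio $d_H/d$ over \emph{all} instances. The conclusion states the range of excess that remains open.

\begin{table}[htb]
\centering
\caption{The largest number of additional flips caused by preserving one happy edge, among instances of excess at most $X$, for fixed $X\ge3$.}
\label{tab:summary}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & Convex position & General position\\ \hline\hline
Flips & $X-2$ \ [Theorems~\ref{thm:convex}, \ref{thm:convexupper}] & $\delta/2+O(1)$ \ [Theorems~\ref{thm:general}, \ref{thm:upper}]\\ \hline
Compatible flips & $0$ \ \cite{ADV} & $\delta+O(1)$ \ [Theorems~\ref{thm:general}, \ref{thm:upper}]\\ \hline
\end{tabular}
\end{table}

\subsection{Definitions and concepts}

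Throughout, $P$ is a finite planar point set with no three points on a line. An \emph{edge} is a segment between two points of $P$. Graphs have vertex set $P$ and are identified with their edge sets. Two distinct edges \emph{cross} if their relative interiors meet, and a graph without crossings is \emph{plane}. An \emph{empty triangle} of a plane graph is a $3$-cycle with no point of $P$ inside.

\subparagraph*{Flips.}
If $T$ and $T-e+f$ are distinct plane spanning trees, we call the step $e\to f$ a \emph{flip}. It is \emph{compatible} if $e$ and $f$ do not cross. A flip sequence \emph{preserves} a set of edges if all its trees contain that set. An edge outside $T_I\cup T_F$ that occurs in the sequence is a \emph{parking edge}. In a sequence of length $\delta+x$, exactly $\delta$ flips insert an edge of $T_F\setminus T_I$ for the last time. All insertions of parking edges and all reinsertions of happy edges are among the other $x$ flips.

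\subparagraph*{From connected graphs to trees.}
It is often easier to construct a sequence of connected graphs than a sequence of trees. The following lemma is a variant of the normalization technique of~\cite{STT} and~\cite[Proposition~18]{ABB}.

\begin{lemma}\label{lem:lazy}
Let $G_0,\dots,G_m$ be connected plane graphs containing a forest $H$, and let $T\subseteq G_0$ and $T'\subseteq G_m$ be spanning trees containing $H$. Suppose that for each $t$, the graph $G_{t-1}\cup G_t$ is plane or $|G_{t-1}\setminus G_t|\le1$. Then some flip sequence from $T$ to $T'$ preserves $H$ and has length at most
\[
|G_0\setminus T|+\sum_{t=1}^m|G_t\setminus G_{t-1}|.
\]
If all unions $G_{t-1}\cup G_t$ are plane, the flips are compatible.
\end{lemma}

\begin{proof}
Start with $T$. When passing to $G_t$, replace the tree edges outside $G_t$ one at a time, each by an edge of $G_t$ that reconnects the tree. At the end, insert the missing edges of $T'$ one at a time, each time removing an edge outside $T'$. Every tree lies in some $G_t$ or in a plane union $G_{t-1}\cup G_t$. An edge is inserted at most once for each maximal run of consecutive graphs that contain it, and an edge of $T$ is not inserted during its first run.
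\end{proof}

Planarity is not needed for the count. For arbitrary connected graphs with $|G_{t-1}\setminus G_t|\le1$, the same procedure yields a sequence of spanning trees, each contained in some $G_t$.

\subsection{Further related work}

Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} showed that happy edges can always be preserved for compatible flips in convex position. The price of two other restrictions has been studied. Allowing parking edges only on the convex hull can cost linearly many flips~\cite{structural}, and allowing only compatible flips can double the distance~\cite{BDPW}.

Katoh and Tanigawa~\cite{KT} proved that the plane spanning trees containing a prescribed forest are connected under flips, by moving every tree into a canonical triangulation. Our proof of Theorem~\ref{thm:upper}(c) follows this plan, with a sweep in the spirit of Avis and Fukuda~\cite{AF}.

From~\cite{source} we take the idea that removing a happy edge lets one parking edge resolve several obstructions. There a parking edge resolves two, whereas in Theorem~\ref{thm:general} it resolves all $k$. The seven-point groups of Section~\ref{sec:convex}, and the way two of them share a parking edge, also come from~\cite{source}. The lower bound for an arbitrary number of groups needs a different argument.

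\section{Counterexamples for general point sets}\label{sec:general}

\subparagraph*{Construction of the counterexamples.}
Fix $k\ge3$ and take the $3k+5$ points
\[
p_i=(i,4^i)\ \ (0\le i\le k+1),\qquad q_i=(i,-4^i)\ \ (1\le i\le k+1),
\]
\[
b_i=(-1-i,0)\ \ (0\le i\le k),\qquad z=(k+2,0).
\]
Write $u=p_{k+1}$ and $v=q_{k+1}$. Let $\Delta_0$ be the segment $b_0p_0$. For $1\le i\le k$, let $\Delta_i$ be the triangle $b_ip_iq_i$. At abscissa $i-1$, its upper side has height $4^i\cdot\frac{2i}{2i+1}>4^{i-1}$, so $\Delta_{i-1}$ lies in the interior of $\Delta_i$. The edges
\[
e_i=b_{i-1}p_i\qquad\text{and}\qquad f_i=b_ip_{i-1}
\]
cross, since $e_i$ is below $f_i$ at abscissa $-i$ and above it at abscissa $i-1$. They are therefore the diagonals of a convex quadrilateral $Q_i=b_ib_{i-1}p_{i-1}p_i$, whose interior lies in $\Delta_i\setminus\Delta_{i-1}$. The \emph{basic instance}, used for part~(b), is
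\begin{align*}
H&=\{uv,\,uz,\,b_0p_0\}\cup\{b_ip_i,\,b_iq_i:1\le i\le k\},\\
T_I&=H\cup\{e_1,\dots,e_k,\,p_ku\},\qquad T_F=H\cup\{f_1,\dots,f_k,\,q_kv\}.
\end{align*}

The \emph{extended instance}, used for part~(a), has one more point $a_i$ for each $1\le i\le k$. We choose it with negative abscissa inside the triangle spanned by $b_{i-1}$, $p_{i-1}$, and $e_i\cap f_i$. We add $g_i=a_ip_i$ to $T_I$ and $g_i'=a_ib_i$ to $T_F$. Both edges lie in $Q_i$. The edge $g_i$ crosses $f_i$, and $g_i'$ crosses $e_i$.

In both instances, $w=b_0z$ crosses $uv$ and no other edge of $T_I\cup T_F$. Finally, we perturb the points into general position. The facts above, and those in the proof of Lemma~\ref{lem:wall}, are stable under sufficiently small perturbations.

\subparagraph*{High-level intuition.}
The happy paths $p_ib_iq_i$ are nested walls that open to the right. The obstruction in $Q_i$ disappears as soon as the two walls next to it are connected in some other way. The edge $w$ runs through all openings and provides such a connection for every $i$ at once. However, the openings widen so quickly that $z$ is the only outer point that can look through any of them, and $uv$ blocks its view.

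\subparagraph*{Why preserving $uv$ requires $k$ extra flips.}
Assign \emph{level} $i$ to $p_i,q_i,b_i$, level $i-\frac12$ to $a_i$, and level $k+1$ to $z$.

\begin{lemma}\label{lem:wall}
Let $1\le i\le k$. An edge from a vertex of level less than $i$ to a vertex of level greater than $i$ crosses $b_ip_i$, $b_iq_i$, or $uv$.
\end{lemma}

\begin{proof}
The first vertex $(\xi,\eta)$ lies inside $\Delta_i$ and satisfies $\xi\le i-1$ and $|\eta|\le4^{i-1}$. The second lies outside $\Delta_i$. If it is $z$, the edge crosses $uv$. Otherwise it suffices to show that the edge misses the segment $p_iq_i$. This is clear if the second vertex is some $a_j$ or $b_j$, as these have negative abscissa. If it is $p_j$ with $j>i$, then $\lambda=\frac{i-\xi}{j-\xi}\ge\frac1{j-i+1}$, and at abscissa $i$ the edge has height
\[
\lambda4^j+(1-\lambda)\eta\ \ge\ \frac{4^{j-i}}{j-i+1}\,4^i-4^{i-1}\ \ge\ 2\cdot4^i-4^{i-1}\ >\ 4^i .
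\]
The case of $q_j$ is symmetric.
\end{proof}

An edge \emph{serves} $i$ if one endpoint has level at most $i-\frac12$ and the other has level at least $i-\frac12$. The only edges of $T_I\cup T_F$ that serve $i$ are $e_i,f_i$ and, if they exist, $g_i,g_i'$.

\begin{lemma}\label{lem:serve}
Consider any flip sequence for the extended instance, or any compatible flip sequence for the basic instance. For each $1\le i\le k$, it contains a parking edge that serves $i$. If it preserves $uv$, it has length at least $\delta+k$.
\end{lemma}

\begin{proof}
Suppose that no parking edge serves $i$. Every tree connects the vertices of level at most $i-1$ to the rest, so it contains exactly one of the crossing edges $e_i,f_i$. Hence some flip is $e_i\to f_i$. This flip is not compatible, which settles the basic instance. In the extended instance, $a_i$ must be attached by $g_i$ before this flip, because $g_i'$ crosses $e_i$. But $g_i$ crosses $f_i$, a contradiction.

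Now let the sequence preserve $uv$, and choose for each $i$ a parking edge that serves $i$. If the larger level of its endpoints is $i-\frac12$ or $i$, charge $i$ to the insertion of this edge. Otherwise the edge crosses $b_ip_i$ or $b_iq_i$ by Lemma~\ref{lem:wall}, and we charge $i$ to the reinsertion of that happy edge. No flip is charged twice, and no charged flip inserts an edge of $T_F\setminus T_I$.
\end{proof}

\subparagraph*{A flip sequence with two extra flips.}
In the basic instance, perform
\[
uv\to q_kv,\quad e_1\to w,\quad e_2\to f_1,\quad\dots,\quad e_k\to f_{k-1},\quad w\to f_k,\quad p_ku\to uv .
\]
The first flip reattaches $v$, and the second attaches level $0$ to $z$. The flip $e_{i+1}\to f_i$ detaches level $i$ from level $i+1$ and attaches it to level $i-1$. The last two flips reattach the levels below $k$ and the pair $u,z$. Each edge is inserted after all edges crossing it have been removed, so these are $\delta+2$ compatible flips. In the extended instance, we add the flip $g_i\to g_i'$ directly after the removal of $e_i$, when neither $e_i$ nor $f_i$ is present. Again the length is $\delta+2$.

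\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $e=uv$. By Lemma~\ref{lem:serve}, a sequence of the relevant type has at least $\delta+k$ flips if it preserves $e$. Otherwise it inserts a parking edge and reinserts $e$, so it has at least $\delta+2$ flips. The sequences above are thus shortest.

To preserve $H$, perform for each $i$ the flips $e_i\to p_{i-1}p_i$, then $g_i\to g_i'$ in the extended instance, and then $p_{i-1}p_i\to f_i$. Finish with $p_ku\to q_kv$. These are $\delta+k$ compatible flips. The claims follow with $\delta=2k+1$ and $\delta=k+1$, respectively.
\end{proof}

\section{Upper bounds for general point sets}\label{sec:upper}

We prove the parts of Theorem~\ref{thm:upper} in reverse order.

\subparagraph*{High-level intuition.}
A parking edge that crosses happy edges can be replaced by a path that runs alongside it. This path may be long. But each of its edges that we use joins two components, so there are only about $\delta$ of them in total, which gives the factor $2$. There is such a path on either side of the parking edge, and we can take the shorter one. This gives the factor $3/2$ unless many components are visited by two paths. In that case, planarity yields a part of the instance that can be solved separately.

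\subparagraph*{Three flips per edge always suffice.}
We use the following fact of Guibas and Yao~\cite{GY}. Pairwise disjoint segments can be ordered so that $s$ precedes $s'$ whenever some vertical line meets $s$ strictly below $s'$. The same holds for the edges of a plane graph whose vertices have distinct abscissae, as one sees by shortening the edges slightly.

\begin{lemma}\label{lem:sweep}
Let $C$ be a plane graph with $\kappa+1$ components. Let $X,X'$ be sets of $\kappa$ edges such that $C\cup X$ and $C\cup X'$ are plane and connected. Then $C\cup X$ can be turned into $C\cup X'$ through connected plane graphs in at most $3\kappa$ steps, each replacing an edge outside $C$ by an edge that does not cross it.
\end{lemma}

\begin{proof}
Rotate the plane so that all abscissae are distinct, and let $o$ be the leftmost point. For $a\in P\setminus\{o\}$, let $h(a)$ be the first edge of $C$ hit by the downward ray from $a$. Take the vertical segment from $a$ to $h(a)$ and move its lower end leftwards along $h(a)$, until the segment meets a point $\pi(a)\in P\setminus\{a\}$. If $h(a)$ does not exist, turn the whole ray to the left instead. The point $\pi(a)$ is to the left of $a$, and the swept triangle or wedge $S(a)$ has no point of $P$ inside.

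Consider an edge that crosses no edge of $C$ and meets the interior of $S(a)$. It cannot both enter and leave through the slanted side, so it crosses the vertical side and passes below $a$. By the choice of $h(a)$, no edge of $C$ does this. Hence $a\pi(a)$ crosses no edge of $C$. If $a\pi(a)$ and $b\pi(b)$ crossed, each of $a,b$ would lie to the right of the other. So $\Gamma=C\cup\{a\pi(a):a\ne o\}$ is plane.

Order the edges of $C\cup X$ from bottom to top as $s_1,s_2,\dots$. Call a vertex \emph{$j$-free} if all these edges that pass strictly below it have index less than $j$. The endpoints of $s_j$ are $j$-free. Let $a\ne o$ be $j$-free. By the previous paragraph, $a\pi(a)$ crosses no $s_i$ with $i\ge j$. Moreover, $\pi(a)$ is $j$-free: an edge passing below it meets the interior of $S(a)$, equals $h(a)$, or passes below $h(a)$, and in each case its index is less than $j$. Thus both endpoints of $s_j$ are joined to $o$ by edges of $\Gamma$ that cross no $s_i$ with $i\ge j$.

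Process the edges of $X$ in this order, replacing each $s_j$ by one of those edges that restores connectivity. After at most $\kappa$ steps the graph lies in $\Gamma$. Do the same for $X'$. The two resulting graphs are joined by at most $\kappa$ exchanges within $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c) and (d)]
Part~(c) is Lemma~\ref{lem:sweep} with $C=H$. For~(d), suppose that a sequence $T_0,T_1,\dots$ of length at most $\delta+1$ removes a happy edge. Then it has no parking edge, so none of its edges crosses $H$. Lemma~\ref{lem:lazy}, applied to the graphs $T_t\cup H$, gives a sequence of the same type that preserves $H$ and is no longer.
\end{proof}

\subparagraph*{Replacing an edge by a strip of triangles.}
In the next lemma, the edges of $K\setminus H$ may cross each other.

\begin{lemma}\label{lem:strip}
Let $H\subseteq K$ be edge sets such that no edge of $H$ crosses an edge of $K$. Let $\Gamma\supseteq H$ be a maximal plane graph none of whose edges crosses an edge of $K$. Let $w$ be an edge that crosses no edge of $K\setminus H$. Then $w\in\Gamma$, or the edges of $\Gamma$ cut $w$ into segments that each lie in an empty triangle of $\Gamma$. In particular, the endpoints of $w$ are connected in $\Gamma$.
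\end{lemma}

\begin{proof}
Call a segment or convex region \emph{clear} if its relative interior avoids $P$ and all edges of $K\cup\Gamma$. By maximality, every edge contained in a closed two-dimensional clear region belongs to $\Gamma$. If $w$ crosses no edge of $\Gamma$, then $w\in\Gamma$, also by maximality. Otherwise $w\notin K\cup\Gamma$, and $\Gamma$ cuts $w$ into clear segments of two kinds.

First, let $as$ be a clear segment from $a\in P$ to an interior point $s$ of $uv\in\Gamma$. Move $s$ towards $u$ until the segment meets a point $p\in P\setminus\{a\}$. An edge of $K\cup\Gamma$ could enter and leave the swept triangle only through its side containing $p$, so this triangle is clear. Moving $s$ towards $v$ gives a point $p'$ in the same way. The two swept triangles together form a clear triangle, so $ap,ap',pp'\in\Gamma$. The edge $pp'$ meets $as$, and it can do so only at $s$. Hence $pp'=uv$, and $auv$ is an empty triangle of $\Gamma$.

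Second, let $ss'$ be a clear segment between interior points of distinct edges $g,g'\in\Gamma$. Move it parallel to itself in both directions, keeping its ends on $g$ and $g'$, until it meets points $p$ and $p'$ of $P$. As before, the swept convex region is clear. So $pp'\in\Gamma$. Since $pp'$ meets $ss'$, it equals $g$ or $g'$, say $g$. One of its endpoints, say $p$, is not an endpoint of $g'$, and $ps'$ is clear. By the first case, $p$ and $g'$ span an empty triangle of $\Gamma$. The segment $ss'$ enters this triangle at $s'$ and, being clear, stays in it.
\end{proof}

\subparagraph*{The factor $2$ for compatible flips.}
We apply Lemma~\ref{lem:strip} first to the edges that stay for a long time, and then to those that stay for shorter times.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Write $x=x^\comp$ and take a shortest compatible sequence. Let its $t$-th flip insert at time $t-\frac23$ and remove at time $t-\frac13$, with edges present during closed time intervals. At any time, the present edges form a connected plane graph. An edge of $T_I\setminus T_F$ is \emph{red} during its first interval of presence, and an edge of $T_F\setminus T_I$ is \emph{blue} during its last. Every other interval of presence of an edge outside $H$ is a \emph{visit}. There are at most $x$ visits, and we call their endpoints \emph{events}. Let $F(\tau)$ be the plane graph formed by $H$ and the edges that are red or blue at time $\tau$.

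For a time interval $J$, let $n(J)$ be the number of events in its interior. Starting with $[0,d^\comp]$, recursively split each interval with $n(J)>0$ at a median event into two closed intervals. The resulting binary tree satisfies
\[
N:=\sum_J n(J)\le2x\log_2(4x).
\]

We define edge sets $Y_J$ from the root downwards. Let $H_J$ consist of $\bigcap_{\tau\in J}F(\tau)$ and the sets $Y_{J'}$ of all proper ancestors $J'$ of $J$. Let $K_J=H_J\cup\bigcup_{\tau\in J}F(\tau)$. Inductively, no edge of $H_J$ crosses an edge of $K_J$. Take $\Gamma_J$ as in Lemma~\ref{lem:strip} for $H_J\subseteq K_J$. Let $Y_J\subseteq\Gamma_J$ be minimal such that $H_J\cup Y_J$ has the same components as $\Gamma_J$. For $\tau\in J$, the graph
\[
G_J(\tau)=F(\tau)\cup H_J\cup Y_J
\]
is plane. If a visit covers $J$, then its edge crosses no edge of $K_J\setminus H_J$, so $G_J(\tau)$ connects the endpoints of that edge. Every other visit that meets the interior of $J$ has an event there. Writing $c(G)$ for the number of components of $G$ minus one, we get $c(G_J(\tau))\le n(J)$ for $\tau$ in the interior of $J$. If $J$ is a leaf, $G_J(\tau)$ is therefore connected. This includes the ends of $J$, near which $F$ is constant.

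Let $J$ be split at $\tau$ into $J_1$ and $J_2$. Both $H_{J_1}$ and $H_{J_2}$ contain $H_J\cup Y_J$. The first contains the edges that are red at time $\tau$, and the second those that are blue. Since $c$ is supermodular,
\[
c(H_{J_1})+c(H_{J_2})\le c(H_J\cup Y_J)+c(G_J(\tau))\le c(H_J)-|Y_J|+n(J).
\]
At a leaf we have $|Y_J|\le c(H_J)$. Summing over the tree gives $\sum_J|Y_J|\le c(H)+N=\delta+N$.

Now run through the leaves $L$ in order of time, following the graphs $G_L(\tau)$. Suppose that the leaves $L,L'$ meet at the time $\tau$ where $J$ is split. Both $G_L(\tau)$ and $G_{L'}(\tau)$ contain $C=G_J(\tau)$. Reduce the first to a minimal connected supergraph of $C$. Use Lemma~\ref{lem:sweep} to reach such a subgraph of the second in at most $3n(J)$ steps, and then add the remaining edges of $G_{L'}(\tau)$. These lie in sets $Y_{J'}$ whose interval $J'$ begins at $\tau$.

All graphs in this sequence are connected and contain $H$, and consecutive ones have a plane union. The first contains $T_I$ and the last contains $T_F$. In the bound of Lemma~\ref{lem:lazy}, each blue edge and each set $Y_J$ is counted once. Hence $d_H^\comp\le\delta+(\delta+N)+3N$.
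\end{proof}

\subparagraph*{The factor $3/2$ for unrestricted flips.}
Crossing flips allow us to handle a single missing connection with three flips for every two steps.

\begin{lemma}\label{lem:one}
Let $A,A'$ be plane spanning trees. Let $G_1,\dots,G_j$ be plane forests with two components that contain $H$, such that $G_1\subset A$, $G_j\subset A'$, and consecutive forests differ by one exchange. Let $\Pi$ be a plane edge set that crosses none of these graphs and contains, for each $i$, an edge joining the components of $G_i$. Then some flip sequence from $A$ to $A'$ preserves $H$ and has length at most $3j/2$.
\end{lemma}

\begin{proof}
We use two observations. First, suppose that a plane spanning tree does not cross $\Pi$ and contains a forest $C$ except for one edge of $\Pi$. Then one flip yields a tree containing $C$. Second, two plane spanning trees that share a forest $C$ with at most two components are at most one flip apart. Neither kind of flip removes an edge of $C$, and below we always have $H\subseteq C$.

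Call a tree $G_i+\pi$ with $\pi\in\Pi$ an \emph{extension} of $G_i$. Taking $C=(G_1\cap G_2)+\pi$ shows that $A$ is within two flips of every extension $G_2+\pi$. The same holds for $A'$ and $G_{j-1}$.

Next, every extension $G_i+\pi$ is within three flips of some extension of $G_{i+2}$. If $G_{i+1}+\pi$ and $G_{i+2}+\pi$ are both trees, two flips suffice. Otherwise let $\ell\in\{i+1,i+2\}$ be largest such that $G_\ell+\pi$ is not a tree, and choose an extension $G_\ell+\sigma$. The endpoints of $\pi$ are connected in $G_\ell$ and those of $\sigma$ are not. Hence
\[
C=(G_i\cap G_{i+1}\cap G_{i+2})+\pi+\sigma
\]
is a forest with at most two components. Let $U=G_{i+2}+\sigma$ if $\ell=i+2$, and $U=G_{i+2}+\pi$ otherwise. Both $G_i+\pi$ and $U$ are within one flip of a tree containing $C$, so they are within three flips of each other.

We pass through extensions of $G_2,G_4,\dots$. For even $j$, this takes at most $2+3(j-2)/2+1$ flips. For odd $j\ge3$, it takes at most $2+3(j-3)/2+2$. For $j=1$, one flip suffices.
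\end{proof}

Fix a shortest sequence $T_0,\dots,T_d$ of excess $x\ge1$. Call an edge of the sequence a \emph{wire} if it crosses a happy edge. At most $x$ happy edges are ever removed, and at most $2x$ flips insert or remove a wire. These flips divide the sequence into at most $2x+1$ \emph{phases}.

Consider a phase $T_a,\dots,T_b$ with wire set $Z_0$. Let $K=H\cup\bigcup_{t=a}^b(T_t\setminus Z_0)$, and take $\Gamma$ as in Lemma~\ref{lem:strip}. No wire of $Z_0$ crosses $K\setminus H$. Let $Z\subseteq Z_0$ be maximal such that $H\cup Z$ is acyclic. A plane forest $F$ with $H\subseteq F\subseteq K$ is \emph{admissible} if $F\cup Z$ is a spanning tree, possibly with crossings. Such a forest has at most $x+1$ components. An \emph{admissible sequence} consists of admissible forests, with consecutive ones differing by one exchange.

The graphs $(T_t\setminus Z_0)\cup H\cup Z$ are connected. Maintaining a spanning tree in them that contains $H\cup Z$, as in Lemma~\ref{lem:lazy}, gives an admissible sequence $F_0,\dots,F_m$ with
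\begin{equation}\label{eq:phase}
m\le b-a,\qquad F_0\subseteq T_a\cup H,\qquad F_m\subseteq T_b\cup H .
\end{equation}
By Lemma~\ref{lem:strip}, every admissible forest becomes a plane spanning tree after adding $|Z|\le x$ suitable edges of $\Gamma$. We call such a tree a \emph{completion}.

\begin{lemma}\label{lem:phase}
For every admissible sequence $F_0,\dots,F_m$, any completions $F_0\cup X$ and $F_m\cup X'$ are joined by a flip sequence that preserves $H$ and has length at most $\frac32m+O(x^2)$.
\end{lemma}

\begin{proof}
\emph{Corridors.} Consider the empty triangles of $\Gamma$ through which the wires of $Z$ pass. Call two of them adjacent if they share an edge crossed by such a wire. In this adjacency graph, take a minimal forest that connects the first and the last triangle of each wire. A triangle of the forest is \emph{special} if it is the first or last triangle of a wire, has degree three, or has a happy side that is crossed by a wire. There are $O(x)$ special triangles, and all others have degree two. Deleting the special triangles thus leaves $O(x)$ paths, which we call \emph{corridors}.

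The \emph{rungs} of a corridor are the sides that its triangles share with their neighbours in the forest. A rung is crossed by a wire and is not happy, so it is not in $K$. In each corridor, draw two disjoint curves, the \emph{rails}, from the first rung to the last, each meeting every rung once. The two outer parts of a rung are \emph{ties}, and each joins a rail to a point of $P$. Rails and ties meet the edges of $K$ only in points of $P$. The points tied to one rail form a walk in $\Gamma$.

The corridors depend only on $\Gamma$ and $Z$. We keep them fixed and use induction on $m$. Let $H^*=\bigcap_tF_t$, and call its components \emph{blocks}. There are at most $m+x+1$ blocks. The ties define a simple planar bipartite graph $B$ between the blocks and the $s=O(x)$ rails.

\smallskip
\emph{Case 1: any two rails have at most $4x+2$ common neighbours in $B$.}
By Euler's formula, the blocks of degree at least three account for at most $6s$ edges of $B$. The pairs of rails joined by a block of degree two form a planar graph, so there are at most $3s(4x+2)$ such blocks. Hence $B$ has at most $m+O(x^2)$ edges.

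In each corridor, choose a rail of smaller degree. If this degree is $q$, then $q-1$ edges of its walk connect the blocks tied to it. Let $Y\subseteq\Gamma$ consist of these edges and all sides of special triangles. Then $|Y|\le m/2+O(x^2)$, and $H^*\cup Y$ connects the endpoints of every wire of $Z$. The graphs $F_t\cup Y\cup X\cup X'$ are thus plane and connected. Lemma~\ref{lem:lazy} gives a sequence of at most $m+|Y|+|X'|\le\frac32m+O(x^2)$ flips.

\smallskip
\emph{Case 2: two rails have $M>4x+2$ common neighbours.}
Take these two rails, the $M$ blocks, and one tie from each of the blocks to each of the two rails. Up to contracting rails and blocks, they form a plane $K_{2,M}$. They divide the plane into $M$ cyclically arranged open regions, each bordered by two consecutive ones of the $M$ blocks.

Call a region \emph{broken} for $F_t$ if no path of $F_t$ through the region joins its two bordering blocks. If $j$ regions are broken, then $F_t$ has at least $j$ components, so $j\le x+1$. At most $2x$ regions contain an endpoint of a wire of $Z$. So some region contains no such endpoint and is broken neither for $F_0$ nor for $F_m$. Let $\beta,\beta'$ be its bordering blocks. Let $V$ consist of their vertices and the vertices in the region. Let $D$ be the set of edges of $\bigcup_tF_t\setminus H^*$ that run in the region. No edge of $D$ crosses an edge of $\bigcup_tF_t\setminus D$.

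The edges of $F_t\cap D$ and the blocks within $V$ form a forest on $V$. In it, every vertex is connected to $\beta$ or $\beta'$, because $F_t\cup Z$ is connected and no wire of $Z$ ends in the region. So this forest is a tree, or it has two components and separates $\beta$ from $\beta'$. For $t=0$ and $t=m$ it is a tree. Let $m_D$ be the number of steps that insert an edge of $D$. The set $F_0\cap D$ is nonempty, each of its edges is removed at some step, and $|F_0\cap D|=|F_m\cap D|$. Hence $m_D\ge1$.

We first carry out only the changes in $D$, that is, we consider the plane graphs
\[
A_t=(F_0\setminus D)\cup(F_t\cap D)\cup X .
\]
Each is a spanning tree, or a forest with two components that separates $\beta$ from $\beta'$. A change between two trees is one flip. Now take a maximal run of disconnected graphs $A_t$, and write it as $G_1,\dots,G_j$ after dropping consecutive repetitions. Together with the step that ends it, the run has $j$ insertions. As $\beta$ and $\beta'$ are tied to a common rail, $\Gamma$ contains a path $\Pi$ between them. By Lemma~\ref{lem:one}, we can bypass the run with at most $3j/2$ flips. So we get from $A_0=F_0\cup X$ to $A_m$ with at most $\frac32m_D$ flips.

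For the remaining changes, consider the graphs $(F_t\setminus D)\cup(F_m\cap D)\cup Z$. They are connected, and plane apart from $Z$. The first and the last are spanning trees, and there are $m-m_D$ insertions. By the remark after Lemma~\ref{lem:lazy}, there is an admissible sequence of length at most $m-m_D$ from $(F_0\setminus D)\cup(F_m\cap D)$ to $F_m$. The tree $A_m$ is a completion of its first forest. The induction hypothesis now gives the claim, with the same additive term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By~(d), we may assume $x\ge1$. Apply Lemma~\ref{lem:phase} in each phase to a sequence satisfying~\eqref{eq:phase}. A completion of $F_0$ has at most $2x$ edges outside $T_a$, and a completion of $F_m$ has at most $2x$ edges outside $T_b$. Hence the last tree obtained for one phase and the first tree obtained for the next differ in $O(x)$ edges. Both contain $H$, so by~(c) they are joined by $O(x)$ flips preserving $H$. We connect to $T_I$ and $T_F$ in the same way. The total is at most $\frac32d+(2x+1)\cdot O(x^2)=\frac32\delta+O(x^3)$.
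\end{proof}

\section{Counterexamples and upper bounds for convex point sets}\label{sec:convex}

\subparagraph*{Construction of the counterexamples.}
Take $14k+2$ points in convex position and a chord $uv$ with $7k$ points on either side. Going from $u$ to $v$, divide one side into groups $A_1,\dots,A_k$ and the other into groups $B_1,\dots,B_k$ of seven points each. Write the points of a group $z$ as $z_1,\dots,z_7$, again from $u$ to $v$. The happy edges are $uv$ and the hull edges $z_2z_3$, $z_4z_5$, $z_6z_7$ of every group. Following~\cite{source}, let
\[
U(z)=\{uz_1,\,uz_3,\,z_3z_6,\,z_4z_6\},\qquad V(z)=\{z_1z_4,\,z_2z_4,\,z_5z_7,\,z_5v\}.
\]
With the happy edges, $U(z)$ attaches the group to $u$, and $V(z)$ attaches it to $v$. We set
\[
T_I=H\cup\bigcup_{i=1}^k\bigl(U(A_i)\cup V(B_i)\bigr),\qquad T_F=H\cup\bigcup_{i=1}^k\bigl(V(A_i)\cup U(B_i)\bigr).
\]
These are plane spanning trees with $\delta=8k$. Each edge of $V(z)$ crosses two of the three edges $uz_3$, $z_3z_6$, $z_4z_6$.

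\subparagraph*{High-level intuition.}
Every group needs a parking edge. Without $uv$, a group on one side can share it with a group on the other. If two groups on the same side try to share one, it cuts the first vertex of the later group off from $u$. This forces further parking edges, so nothing is saved.

\subparagraph*{Why preserving $uv$ requires $10k$ flips.}
We count the parking edges of all groups together.

\begin{lemma}\label{lem:convexlower}
Every flip sequence from $T_I$ to $T_F$ that preserves $uv$ has at least $2k$ parking edges.
\end{lemma}

\begin{proof}
No edge of the sequence joins an $A$-group to a $B$-group, and reversing the sequence exchanges the roles of the two sides. It thus suffices to find $k$ parking edges with an endpoint in an $A$-group. Regard these edges as a multigraph $M$, possibly with loops, on the $k+1$ nodes $A_1,\dots,A_k$ and $\{u,v\}$. If $M$ has fewer than $k$ edges, at least two of its components are trees. One of them avoids the node $\{u,v\}$. Let $a=A_j$ be its group of largest index.

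Let $T$ be the tree just before an edge of $V(a)$ is first inserted. A flip removes only one edge, so one of $ua_3,a_3a_6,a_4a_6$ is missing from $T$. Hence at most five edges of $T\cap(T_I\cup T_F)$ are incident to the six vertices $a_2,\dots,a_7$. A spanning tree needs at least six such edges. So $T$ contains a parking edge $ya_s$ with $s\ge2$. By the choice of $j$, the vertex $y$ lies in a group $A_i$ with $i<j$.

The chord $ya_s$ separates $a_1$ from $u$ and $v$. The path in $T$ from $a_1$ to $a_s$ therefore uses only vertices on the hull arc from $y$ to $a_s$ through $a_1$. Its first edge is a parking edge, since $ua_1$ crosses $ya_s$ and $a_1a_4\notin T$. Each of its edges that lies in $T_I\cup T_F$ stays within one group. So its parking edges form a nonempty closed trail through $A_j$ in $M$. This is impossible in a component that is a tree.
\end{proof}

\subparagraph*{A flip sequence of length $9k+1$.}
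We use $k$ rounds, modelled on the sequence of~\cite{source}. Round $j$ transforms $a=A_{k+1-j}$ and $b=B_j$. At its start, the tree consists of the happy hull edges, $U(a)$, $V(b)$, the $U$-edges of all groups before $a$ and $b$, the $V$-edges of all groups after them, and one \emph{connector} $c$. In the first round $c=uv$. In later rounds, $c$ joins $u$ to the first vertex of the group after $a$.

The other groups hang from $u$ or $v$, and their edges cross no edge between the $16$ vertices of $\{u,v\}\cup a\cup b$. The nine flips of Table~\ref{tab:round} can therefore be checked on these $16$ vertices. They leave $V(a)$, $U(b)$, and the new connector $ua_1$. After round $k$, we flip the connector to $uv$.

\begin{table}[htb]
\centering
\caption{One round. Each inserted edge reconnects the listed set to the rest of the tree. The last column lists the previously present edges that it crosses, apart from $c$. All of them have been removed once the flip is complete.}
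\label{tab:round}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
No. & flip & set cut off & crossed edges\\ \hline\hline
1 & $c\to ub_1$ & $\{u\}\cup a$ & none\\
2 & $a_3a_6\to a_4b_4$ & $\{a_4,\dots,a_7\}$ & $a_3a_6$\\
3 & $ua_3\to a_2a_4$ & $\{a_2,a_3\}$ & $ua_3,\ a_3a_6$\\
4 & $a_4a_6\to a_5a_7$ & $\{a_6,a_7\}$ & $a_3a_6,\ a_4a_6$\\
5 & $b_5v\to a_5v$ & $\{v\}$ & $a_3a_6,\ a_4a_6$\\
6 & $b_5b_7\to b_4b_6$ & $\{b_6,b_7\}$ & $b_5v,\ b_5b_7$\\
7 & $b_1b_4\to a_1a_4$ & $\{u,a_1,b_1\}$ & $ua_3,\ a_3a_6$\\
8 & $b_2b_4\to ub_3$ & $\{b_2,b_3\}$ & $b_1b_4,\ b_2b_4$\\
9 & $a_4b_4\to b_3b_6$ & $\{b_4,\dots,b_7\}$ & $a_4b_4$ and $V(b)$\\ \hline
\end{tabular}
\end{table}

\subparagraph*{No instance is worse for one happy edge.}
We redirect all edges that cross the happy edge to one of its endpoints, as is done for triangulations in~\cite{STT}.

\begin{proof}[Proof of Theorem~\ref{thm:convexupper}(a)]
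Let $e=uv$ and take a shortest sequence $T_0,\dots,T_d$. If it preserves $e$, then $x_e=x$. Otherwise, consider the points on one side of $e$, including $u$ and $v$. Let $G_t$ consist of $e$, the edges of $T_t$ between these points, and the edge $au$ for each edge $ab\in T_t$ that crosses $e$ and has $a$ on this side.

The graph $G_t$ is connected: follow a path of $T_t$ towards $u$ until it reaches $u$, reaches $v$, or crosses $e$. It is plane, since an edge on this side that crosses $au$ also crosses $ab$. Moreover, $|G_{t-1}\setminus G_t|\le1$. Apply Lemma~\ref{lem:lazy} with the forest $\{e\}$ to each side, and concatenate the two sequences.

Summed over both sides, each of the $\delta$ last insertions of a target edge contributes at most one flip. Among the other $x$ insertions, one restores $e$ and contributes nothing, and the rest contribute at most two each. So $d_e\le\delta+2(x-1)$.
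\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $e=uv$. The sequence above shows $x\le k+1$. Lemma~\ref{lem:convexlower} and Theorem~\ref{thm:convexupper}(a) give $2k\le x_e\le\max\{x,2x-2\}$. Hence $x=k+1$ and $x_e=2k$. The other happy edges lie on the hull and cannot be crossed. Adding them to all trees of a sequence that preserves $e$ and applying Lemma~\ref{lem:lazy} gives $d_H=d_e$.
\end{proof}

\subparagraph*{Preserving all happy edges.}
A parking edge may cross many happy edges, so we cannot pay for all the pieces into which they cut it. We keep its two end pieces and replace the middle pieces by edges that rarely change.

\begin{proof}[Proof of Theorem~\ref{thm:convexupper}(b)]
Take a shortest sequence $T_0,\dots,T_d$. Call a happy edge a \emph{gate} if some edge of the sequence crosses it, and let $r$ be the number of gates. If $r=0$, apply Lemma~\ref{lem:lazy} to the graphs $T_t\cup H$. Otherwise the gates cut the convex hull into $r+1$ cells. If $D\ge1$ denotes the number of gates of a cell, the numbers $D-1$ sum to $r-1$. Both $T_I$ and $T_F$ induce a spanning tree on each cell, so we can treat the cells one after another.

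\emph{Pieces and links.} Fix a cell and subdivide each of its gates by a new vertex, a \emph{port}. Regard the vertices and ports as points in convex position, numbered along the boundary. An edge outside $H$ that meets the cell in a segment yields a chord, its \emph{piece}, by moving each end that lies inside a gate to the port of that gate. A piece is \emph{solid} if at most one of its ends is a port. Over all cells, an edge has either one solid piece without a port, or two solid pieces with one port each. Let $W_t$ be the plane graph formed by the solid pieces of $T_t$ and the happy edges of the cell, with the gates subdivided.

Any set $W$ of chords, none joining two ports, cuts the polygon into convex faces. In each face, join the ports by a path in increasing order. We call the edges of these paths \emph{links} and denote their set by $L(W)$.

Let $W$ be plane, and let $f=bb'$ with $b<b'$ be a solid piece that crosses at most one chord of $W$. We claim:
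\begin{enumerate}
\item[(i)] $L(W+f)\setminus L(W)$ has at most one link, and this link crosses no link of $L(W)$. If $f$ has no port, the link exists only if $f$ separates two ports of a face of $W$.
\item[(ii)] $L(W)\setminus L(W+f)$ has at most three links, and at most two if $f$ has a port. All of them cross $f$.
\end{enumerate}
Indeed, $f$ cuts at most two faces. If it cuts two, one of them lies between the endpoints of the crossed chord in the numbering, and this range contains only one of $b,b'$. A new link joins the last port $\le b$ of a cut face to its first port $\ge b'$, skipping a nonempty run of consecutive ports. This gives~(i). A lost link crosses $f$, so it has $b$ or $b'$ strictly between its ends. Each cut face has at most one such link for each of $b,b'$ in its range, and none for a vertex that is one of its own ports. This gives~(ii).

\emph{A sequence of graphs.} The plane graph $G_t=W_t\cup L(W_t)$ is connected. To see this, note that a path of $T_t$ that leaves the cell returns through the same gate or one of its endpoints. Also, a piece between two ports lies in a face of $W_t$, so its ends are joined by links. Let
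\[
M_t=(W_{t-1}\cap W_t)\cup L(W_{t-1}\cup W_t).
\]
This graph connects the ends of all pieces of $T_{t-1}\cap T_t$, so it has at most two components. By~(i), both $M_t\cup G_{t-1}$ and $M_t\cup G_t$ are plane. Choose $c\in G_{t-1}$ and $c'\in G_t$ such that $M_t+c$ and $M_t+c'$ are connected. Then the sequence $G_{t-1},\,M_t+c,\,M_t+c',\,G_t$ satisfies the condition of Lemma~\ref{lem:lazy} and adds at most $|M_t\setminus G_{t-1}|+|G_t\setminus M_t|$ edges. By~(i) and~(ii), the insertion of a solid piece contributes at most two to this number, including the piece itself. Its removal contributes at most three, and at most two if it has a port.

Finally, merge each port into a fixed endpoint of its gate. This creates no crossings, keeps the condition of Lemma~\ref{lem:lazy}, and does not increase the number of added edges.

\emph{Counting.} The graph $G_0$ has at most $D-1$ links. Edges of $T_I\cup T_F$ cross no gate, so their pieces have no ports. Partition the ports according to the edges of $T_I\setminus T_F$ in the cell that have never been removed so far. If the first removal of such an edge adds links, then by~(ii) two classes merge. So first removals add at most $3(D-1)$ links. Similarly, partition the ports according to the edges of $T_F\setminus T_I$ that have already been inserted for the last time. If such a last insertion adds a link, then by~(i) a class splits. So last insertions add at most $D-1$ links, besides the $\delta$ target edges themselves.

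Every gate is removed and reinserted. Hence there are at most $x-r$ other insertions and at most $x-r$ other removals of edges outside $H$. Summed over all cells, each contributes at most four. Lemma~\ref{lem:lazy} gives
\[
d_H\le\delta+5(r-1)+8(x-r)\le\delta+8x.\qedhere
\]
\end{proof}

\section{Conclusion}

In general position, a single happy edge can increase the flip distance by a factor approaching $3/2$, or $2$ for compatible flips. By Theorem~\ref{thm:upper}, the ratio $d_H/d$ is at most $3/2+o(1)$ if $x=o(\delta^{1/3})$ or $x\ge\delta$. The ratio $d^\comp_H/d^\comp$ is at most $2+o(1)$ if $x^\comp=o(\delta/\log\delta)$ or $x^\comp\ge\delta/2$. For the values of the excess in between, the only uniform bound we have proved is $3$. We conjecture that $3/2$ and $2$ are the worst ratios over all instances.

In convex position, the worst case for one happy edge is known exactly for every value of the excess. When all happy edges are preserved, the supremum of $x_H/x$ lies between $2$ and $8$, and its exact value is open.

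\begin{thebibliography}{99}

\bibitem{ABB}
O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.~D.~Demaine, et al.
Reconfiguration of non-crossing spanning trees.
\emph{J. Comput. Geom.} 15:224--253, 2024. arXiv:2206.03879.

\bibitem{source}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Counterexamples to the happy edge conjecture in plane spanning trees.
arXiv:2611.05300, 2026.

\bibitem{structural}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber.
Structural properties of shortest flip sequences between plane spanning trees.
arXiv:2603.05205, 2026.

\bibitem{ADV}
O.~Aichholzer, J.~Dorfer, and B.~Vogtenhuber.
Constrained flips in plane spanning trees.
In \emph{Proc. GD}, 2025. arXiv:2508.15520.

\bibitem{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.} 65:21--46, 1996.

\bibitem{BDKUV}
H.~B.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
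Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
arXiv:2603.22262, 2026.

\bibitem{BKUV}
H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Proc. SODA}, pages 2313--2325, 2025.

\bibitem{BDPW}
N.~Bousquet, L.~De~Meyer, T.~Pierron, and A.~Wesolek.
Reconfiguration of plane trees in convex geometric graphs.
In \emph{Proc. SoCG}, 2024. arXiv:2310.18518.

\bibitem{GY}
L.~J.~Guibas and F.~F.~Yao.
On translating a set of rectangles.
In \emph{Proc. STOC}, pages 154--160, 1980.

\bibitem{KT}
N.~Katoh and S.~Tanigawa.
Enumerating constrained non-crossing geometric spanning trees.
In \emph{Proc. COCOON}, 2007.

\bibitem{STT}
D.~D.~Sleator, R.~E.~Tarjan, and W.~P.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.} 1:647--681, 1988.

\end{thebibliography}
\end{document}
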